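\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}{Lemma}

\title{A short proof that all galaxies satisfy
$\epsilon(H)=\Omega\big(\frac{1}{|H|^{2}\log^{2}|H|}\big)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Choromanski proved that the Erd\H{o}s-Hajnal coefficient of a prime galaxy on $h$ vertices is $\Omega(1/(h^{5}\log h))$. We give a short, self-contained proof. It applies to every galaxy and yields the stronger bound $1/(200h^{2}\log^{2}h)$. The sets into which the galaxy is embedded come from a single recursion, with no regularity lemma, no packing argument and no counting of subtournaments. The same recursion lowers the running time of the associated coloring algorithm from quasipolynomial to polynomial.
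\end{abstract}

\noindent{\bf Keywords:} the Erd\H{o}s-Hajnal Conjecture, tournaments, galaxies, transitive sets

\section{Introduction}

The Erd\H{o}s-Hajnal coefficient of a tournament $H$ measures how large a transitive set is forced by excluding $H$. It is not known to be positive in general. Galaxies were the first class with infinitely many prime members for which it was shown to be positive \cite{bcc}, and Choromanski \cite{chor} later bounded it from below, for prime galaxies, by the reciprocal of a polynomial in $|H|$. This paper derives his theorem, with a better polynomial, from three short lemmas.

\subsection{Notation}

Let $T$ be a tournament, with vertex set $V(T)$ of size $|T|$. A set of vertices is \textit{transitive} if it spans no directed cycle. Such a set has a \textit{transitive ordering}, in which every edge goes from an earlier vertex to a later one. We write $tr(T)$ for the maximum size of a transitive set. For disjoint sets $X,Y$, we call $X$ \textit{complete to} $Y$ if all edges between them go from $X$ to $Y$. We call $T$ \textit{$H$-free} if none of its subtournaments is isomorphic to $H$. A \textit{coloring} of $T$ is a partition of $V(T)$ into transitive sets. Logarithms without a subscript have base $e$.

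\subsection{The Conjecture}

Alon, Pach and Solymosi \cite{aps} showed that the conjecture of Erd\H{o}s and Hajnal \cite{eh} on induced subgraphs is equivalent to the following.

\begin{conjecture}
For each tournament $H$ there is $\epsilon>0$ such that $tr(T)\ge |T|^{\epsilon}$ whenever $T$ is $H$-free.
\end{conjecture}

The \textit{EH coefficient} $\epsilon(H)$ is the supremum of the exponents $\epsilon\ge0$ with this property. A tournament is \textit{prime} if it has no proper subset $S$ of two or more vertices such that each vertex outside $S$ is complete to $S$ or from $S$. By \cite{aps}, it is enough to prove the Conjecture for prime tournaments.

\section{Main results and related work}

Our main result is the following.

\begin{theorem}\label{main}
Let $H$ be a galaxy on $h\ge2$ vertices, and let
$$\epsilon=\frac{1}{200\,h^{2}\log^{2}h}.$$
Then $tr(T)\ge|T|^{\epsilon}$ for every $H$-free tournament $T$.
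\end{theorem}

Since $\log h\le h^{3}$, every prime galaxy satisfies $\epsilon(H)\ge C/(|H|^{5}\log|H|)$ with $C=1/200$. This is the main theorem of \cite{chor} (Theorem 2.1 there). The title of \cite{chor} also covers three small prime tournaments known to satisfy the Conjecture \cite{bcc,six}, which affect only the constant.

The proof is constructive. It gives the next statement, where \cite{chor} obtains quasipolynomial time.

\begin{theorem}\label{coloring}
Fix $H$ and $\epsilon$ as in Theorem~\ref{main}. An $H$-free tournament on $n$ vertices can be colored with at most $2n^{1-\epsilon}$ colors in time polynomial in $n$.
\end{theorem}

The overall plan is that of Berger, Choromanski and Chudnovsky \cite{bcc}. One finds a sequence of sets between which nearly all edges go forward, with linear-size sets for the centers of $H$ and transitive sets for its leaves. An attempt to embed $H$ star by star must fail. The failure gives a large transitive set complete to or from a linear-size set, and induction finishes the proof.

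Most of the work lies in finding the sequence. In \cite{bcc} this is done with the regularity lemma. In \cite{chor} it takes two stages. First, both sides of a dense pair are packed with short sequences of linear-size sets, and two compatible ones are found by averaging. Second, the resulting sets are packed with transitive sets, and compatible ones are found as a clique in an auxiliary multipartite graph. Each stage ends with a smoothing step. The embedding in \cite{chor} also maintains a count of the transitive tournaments available for the centers, and so requires an exponentially small density of backward edges. Choromanski and Jebara \cite{cj} use a similar construction for the larger class of constellations, with a much smaller exponent. Other families are treated in \cite{nss,zg}. We know of no earlier improvement of the bound in \cite{chor} for galaxies.

Here Lemma~\ref{build} replaces both stages. An $H$-free tournament has large sets $A,B$ such that \textit{every} vertex of $A$ has few backward edges to $B$, and this remains true for any subset of $A$, however small. We can therefore finish half of the sequence inside $A$, transitive sets included, without regard to $B$. We then prune $B$ and build the other half there. No compatible choices have to be searched for. The count of transitive tournaments is also unnecessary, so a backward density of $1/(8h^2)$ suffices. This accounts for the better bound.

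Several ingredients are borrowed, although all are proved below. Lemma~\ref{embed} is the embedding argument of \cite{bcc} (see also \cite{strong}) with explicit constants. Lemma~\ref{pair} is the greedy argument of Erd\H{o}s and Hajnal \cite{eh}; its density version is Lemma 3 of \cite{chor}, where sequences are also built by halving. The device of working in $A$ and then pruning $B$ goes back to \cite{eh}, and is used in the proof of R\"odl's theorem by Fox and Sudakov \cite{fs}. Our contribution is to choose the transitive sets inside that recursion.

The remaining sections are arranged as follows:
\begin{itemize}
\item Section 3 recalls what a galaxy is and cuts it into blocks,
\item Section 4 gives the one definition and the one observation that we need,
\item Section 5 proves Theorem~\ref{main} and Theorem~\ref{coloring}.
\end{itemize}

\section{Stars and galaxies}

Let $H$ be a tournament with vertices numbered $1,\dots,h$. An edge from $j$ to $i$ is \textit{backward} if $i<j$. Regard the backward edges as an undirected graph on $V(H)$. A component of this graph is a \textit{star} if it consists of a \textit{center} joined to one or more pairwise nonadjacent \textit{leaves}, and the center comes before all of the leaves or after all of them. In a star with two vertices, one is designated as the center. We call $H$ a \textit{galaxy} if, for some numbering and designation, every component is a star or a single vertex, and no center lies between two leaves of another star. We fix such a numbering and designation.

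Partition $\{1,\dots,h\}$ into intervals called \textit{blocks}: each center is a block by itself, and each maximal interval containing no center is a block. No center lies between two leaves of the same star, so
\begin{equation}\label{blocks}
\text{all leaves of any one star belong to the same block.}
\end{equation}

\section{Tools}

Let $H$ be a galaxy numbered as above, and let $T$ be a tournament. Fix a real number $N\ge1$ and an integer $m\ge1$. If $I$ is a union of consecutive blocks, a \textit{frame for $I$} is a family $(X_i)_{i\in I}$ of pairwise disjoint subsets of $V(T)$ such that:
\begin{itemize}
\item[(F1)] if $i$ is a center, then $|X_i|\ge N$;
\item[(F2)] if $i$ is not a center, then $X_i$ is transitive, has size $m$, and is complete to $X_j$ for each $j>i$ in the block of $i$;
\item[(F3)] if $i<j$, then at most $\frac{1}{8h^{2}}|X_i||X_j|$ edges go from $X_j$ to $X_i$.
\end{itemize}
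The edges counted in (F3) are the \textit{backward edges} of the frame. Frames play the role of the $m$-sequences of \cite{chor}.

We use Markov's inequality in the following form.

\begin{observation}\label{markov}
Let $\mu>0$, and let $W_1,\dots,W_k$, with $k\le h$, be sets of vertices disjoint from a set $X$. Suppose that for each $j$ at most $\mu|X||W_j|$ of the edges between $X$ and $W_j$ are marked. Then at least half of the vertices of $X$ are joined, for every $j$, to at most $2h\mu|W_j|$ vertices of $W_j$ by marked edges.
\end{observation}

Indeed, each $j$ rules out at most $|X|/(2h)$ vertices.

\section{Proof of Theorem~\ref{main} and Theorem~\ref{coloring}}

Throughout this section $H$ is a galaxy on $\{1,\dots,h\}$ with $h\ge2$, the tournament $T$ is $H$-free, and
$$\lambda=\frac{1}{16h^{3}}.$$
We first show what a frame gives.

\begin{lemma}\label{embed}
If $T$ contains a frame for $V(H)$, then it contains disjoint sets $Y,Z$, one complete to the other, such that $Y$ is transitive, $|Y|\ge m/4$ and $|Z|\ge N/(4h)$.
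\end{lemma}

\begin{proof}
Call $x\in X_i$ \textit{typical} if, for every $j\ne i$, backward edges join $x$ to at most $|X_j|/(4h)$ vertices of $X_j$. By (F3) and Observation~\ref{markov}, at least half of the vertices of each $X_i$ are typical.

We try to embed $H$ one component (star or single vertex) at a time, mapping each $i$ to a typical vertex $x_i\in X_i$. At the start of a step, for each $i$ not yet embedded, let $Y_i$ be the set of typical vertices of $X_i$ that are not joined by a backward edge to any vertex already chosen. Since the chosen vertices are typical,
$$|Y_i|\ge\frac{|X_i|}{2}-h\cdot\frac{|X_i|}{4h}=\frac{|X_i|}{4}>0.$$
If the next component is a single vertex $i$, choose any $x_i\in Y_i$. If it is a star with center $c$, choose if possible $x_c\in Y_c$ and, for each leaf $l$, a vertex $x_l\in Y_l$ joined to $x_c$ by a backward edge. By \eqref{blocks} and (F2), no backward edge joins two of these vertices $x_l$.

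If every step succeeded, the backward edges among $x_1,\dots,x_h$ would correspond exactly to those of $H$, giving a copy of $H$ in $T$. So the step fails for some star, with center $c$ say. Then for each $x\in Y_c$ there is a leaf $l$ such that no backward edge joins $x$ to $Y_l$. The same leaf $l$ serves for a set $Z\subseteq Y_c$ of size at least $|Y_c|/h\ge N/(4h)$. Take $Y=Y_l$.
\end{proof}

The next two lemmas produce a frame.

\begin{lemma}\label{pair}
Every $S\subseteq V(T)$ with $|S|\ge h$ contains disjoint sets $A,B$, each of size at least $2\lambda^{h}|S|$, such that either
\begin{itemize}
\item[(a)] every vertex of $A$ has at most $\lambda|B|$ inneighbors in $B$, or
\item[(b)] every vertex of $A$ has at most $\lambda|B|$ outneighbors in $B$.
\end{itemize}
\end{lemma}

\begin{proof}
Take disjoint sets $S_1,\dots,S_h\subseteq S$ of size $\lfloor|S|/h\rfloor\ge|S|/(2h)$. For $x\in S_i$ and $j>i$, let $S_j(x)$ be the set of outneighbors of $x$ in $S_j$ if $H$ has an edge from $i$ to $j$, and the set of inneighbors of $x$ in $S_j$ otherwise. For $i=1,\dots,h$ in turn, try to choose $x_i\in S_i$ with $|S_j(x_i)|\ge\lambda|S_j|$ for all $j>i$, and replace each such $S_j$ by $S_j(x_i)$. Throughout, all the sets have size at least $\lambda^{h-1}|S|/(2h)$.

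Since $T$ is $H$-free, some step $i$ fails. Then each $x\in S_i$ has $|S_j(x)|<\lambda|S_j|$ for some $j>i$, and the same $j$ serves for a set $A\subseteq S_i$ of size at least $|S_i|/h$. Let $B=S_j$. Both sets have size at least $\lambda^{h-1}|S|/(2h^{2})\ge2\lambda^{h}|S|$.
\end{proof}

\begin{lemma}\label{build}
Suppose that every set of at least $N$ vertices of $T$ contains a transitive set of size $hm$. Let $r\ge0$ be an integer, and let $I$ be a nonempty union of at most $2^{r}$ consecutive blocks. Then every $S\subseteq V(T)$ with $|S|\ge\lambda^{-hr}N$ contains a frame for $I$.
\end{lemma}

\begin{proof}
We use induction on $r$. Suppose first that $I$ is one block, as it must be when $r=0$. If $I$ consists of a center $i$, put $X_i=S$. Otherwise take a transitive subset of $S$ of size $|I|m$ and cut its transitive ordering into $|I|$ consecutive pieces of size $m$. In both cases we get a frame with no backward edges.

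Now let $I$ have several blocks, so that $r\ge1$ and $|S|\ge\lambda^{-h}\ge h$. Split $I$ into an earlier and a later part, each a nonempty union of at most $2^{r-1}$ consecutive blocks. Take $A,B\subseteq S$ from Lemma~\ref{pair}; both have size at least $2\lambda^{-h(r-1)}N$. In case (a), let $J$ be the earlier part and mark the edges from $B$ to $A$. In case (b), let $J$ be the later part and mark the edges from $A$ to $B$. Either way, each vertex of $A$ meets at most $\lambda|B|$ marked edges.

By induction, $A$ contains a frame $(X_j)_{j\in J}$. For each $j\in J$, at most $\lambda|B||X_j|$ edges between $B$ and $X_j$ are marked. By Observation~\ref{markov}, there is $B'\subseteq B$ with $|B'|\ge|B|/2$ such that each vertex of $B'$ is joined to each $X_j$ by at most
$$2h\lambda|X_j|=\frac{|X_j|}{8h^{2}}$$
marked edges. By induction again, $B'$ contains a frame for $I\setminus J$. The backward edges between the two frames are exactly the marked edges between them. So (F3) holds for their union, which is a frame for $I$.
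\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{main}]
Put $r=\lceil\log_2h\rceil$ and $\delta=\lambda^{h(r+1)}$. For integers $h\ge2$ we have $r+1\le3\log h$ and $\log(1/\lambda)\le7\log h$. Hence $\log(1/\delta)\le21h\log^{2}h$, and
\begin{equation}\label{eps}
\epsilon\log\frac1\delta\le\frac{21}{200h}<\frac{1}{8h+1}\le\log\Big(1+\frac1{8h}\Big).
\end{equation}

We use induction on $n=|T|$, the case $n\le1$ being trivial. Let $n\ge2$ and $t=(\delta n)^{\epsilon}$. Since $\lceil\delta n\rceil\le n/2$, the induction hypothesis shows that
\begin{equation}\label{ind}
\text{every set of at least $\delta n$ vertices contains a transitive set of size at least $t$.}
\end{equation}
It suffices to find disjoint sets $Y,Z$, one complete to the other, with $Y$ transitive, $|Y|\ge t/(8h)$ and $|Z|\ge\delta n$. Indeed, the union of $Y$ with a largest transitive subset of $Z$ is then transitive, so \eqref{ind} and \eqref{eps} give
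$$tr(T)\ge\Big(1+\frac1{8h}\Big)t\ge\delta^{-\epsilon}t=n^{\epsilon}.$$

If $t\le8h$, let $Y$ consist of one vertex and let $Z$ be the larger of its inneighborhood and outneighborhood. Then $|Z|\ge(n-1)/2\ge\delta n$.

If $t>8h$, put $m=\lfloor t/h\rfloor\ge t/(2h)$ and $N=\lambda^{hr}n\ge4h\delta n$. Here $\delta n>1$ because $t>1$, so $N\ge1$. By \eqref{ind}, Lemma~\ref{build} applies with $I=V(H)$ and $S=V(T)$, and gives a frame for $V(H)$. Lemma~\ref{embed} now gives $Y$ and $Z$ with $|Y|\ge m/4\ge t/(8h)$ and $|Z|\ge N/(4h)\ge\delta n$.
\end{proof}

It remains to read the proof as an algorithm.

\begin{proof}[Proof of Theorem~\ref{coloring}]
The induction uses only inequality \eqref{eps}, which is strict. We may therefore run it with a slightly larger rational exponent, so that all thresholds can be computed exactly. Apart from the appeals to \eqref{ind}, every step is a greedy choice or a degree count, and takes polynomial time.

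Each appeal to \eqref{ind} is a recursive call on $\lceil\delta n\rceil$ vertices. If $t\le8h$, there is one call, on at most $n/2$ vertices. If $t>8h$, there is at most one call per block and one for $Z$, and their sizes add up to at most $2(h+1)\delta n\le n/2$. Hence the whole recursion makes at most $2n$ calls, and finds a transitive set of size at least $n^{\epsilon}$ in polynomial time.

Give this set a color, delete it and repeat. If $k$ vertices remain, the next round deletes at least $k^{\epsilon}$ of them. By concavity, this lowers $k^{1-\epsilon}$ by at least $1-\epsilon\ge1/2$. So there are at most $2n^{1-\epsilon}$ rounds.
\end{proof}

\end{document}
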